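\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Pro}[Le]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}

\DeclareMathOperator{\ad}{ad}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}

\title{Periodic orbits of the Cheap mean iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cheap mean of Bini and Iannazzo is defined as the common limit of an
iteration on $k$-tuples of positive definite matrices. The limit is known to
exist when the matrices are close to each other, and it has been an open
problem whether it always exists. We show that it does not. For every $k\ge40$
there are $k$ real positive definite $2\times2$ matrices on which the iteration
has period two. For large $k$, the same failure occurs with any damping factor
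greater than $1/2$. In the last section we give an explicit condition for
convergence that is independent of the number and the size of the matrices.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Several geometric means of positive definite matrices are defined by repeatedly
replacing each matrix of a tuple with an average of the tuple. The procedures
of Ando, Li and Mathias \cite{ALM} and of Bini, Meini and Poloni \cite{BMP}
converge for all input, but they are recursive in the number of matrices and
soon become too expensive. Bini and Iannazzo \cite{BI} proposed an iteration
that avoids the recursion, and called its limit the \emph{Cheap mean}. It is one
of the algorithms compared in the survey \cite{JVV}.

Let $\PP_m$ be the cone of Hermitian positive definite $m\times m$ matrices.
For $0<t\le1$ define $S_t:\PP_m^k\to\PP_m^k$ by
\begin{equation}\label{eqn:scheme}
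(S_t\bA)_i=A_i\exp\Big(\frac tk\sum_{j=1}^k\log(A_i^{-1}A_j)\Big),
\qquad \bA=(A_1,\dots,A_k).
\end{equation}
The Cheap mean iteration is $S_1$. In Riemannian terms, each $A_i$ moves along
the average of the tangent vectors pointing to the data. The damped maps $S_t$
are instances of the Riemannian consensus algorithm \cite{TAV} on the complete
graph. We say that $S_t$ \emph{converges on} $\bA$ if the $k$ sequences
$((S_t^\nu\bA)_i)_{\nu\ge0}$ have a common limit in $\PP_m$.

For commuting matrices, \eqref{eqn:scheme} is linear in the logarithms and
$S_1$ reaches its limit in one step. For general matrices the following local
result is known.

\begin{Pro}[\cite{BI}]\label{Pro:local}
If $A_1,\dots,A_k$ are sufficiently close to each other, then $S_1$ converges
on $\bA$, and the convergence is at least cubic.
\end{Pro}

Convergence for arbitrary data was left open in \cite{BI}. To our knowledge,
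neither a proof nor a rigorous counterexample has appeared since. Our main
result gives a negative answer.

\begin{Th}\label{Th:main}
For every $k\ge40$ and $m\ge2$ there is a tuple $\bA\in\PP_m^k$ of distinct real
matrices of determinant one such that
$$S_1\bA\ne\bA\qquad\text{and}\qquad S_1^2\bA=\bA.$$
In particular, the Cheap mean of $\bA$ does not exist.
\end{Th}

The matrices are the vertices of two concentric regular polygons in the
hyperbolic plane, one slightly rotated against the other, together with the
center if $k$ is odd. Nearly all of the data pull a given vertex towards the
center. Its close neighbour on the other polygon adds a small sideways pull.
Negative curvature amplifies this deflection, so that the vertex misses the
center and returns to the circumcircle. In Section~\ref{sec:problem} we choose
the radius and the angle of rotation so that it lands exactly on another vertex.

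The construction also shows that moderate damping does not help.

\begin{Th}\label{Th:damped}
Let $1/2<t<1$. For all sufficiently large $k$ and all $m\ge2$, the conclusion
of Theorem~\ref{Th:main} holds with $S_t$ in place of $S_1$.
\end{Th}

Some restriction on the data is therefore necessary. Our last result is an
explicit form of Proposition~\ref{Pro:local}, uniform in $k$ and $m$. Write
$\|\cdot\|$ for the operator norm, and define the Thompson metric and the
\emph{spread} of a tuple by
$$d(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|,\qquad D(\bA)=\max_{i,j}d(A_i,A_j).$$

\begin{Th}\label{Th:small}
Let $0<t\le1$ and suppose that $D(\bA)\le1$, that is, $A_i\le e\,A_j$ for all
$i,j$. Then $S_t$ converges on $\bA$, and
\begin{equation}\label{eqn:contr}
D(S_t\bA)\le(1-t)D(\bA)+0.85\,t\,D(\bA)^3 .
\end{equation}
\end{Th}

We do not decide global convergence for $3\le k\le39$ or for $t\le1/2$, and we
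do not claim that convergence fails on an open set of data.

\section{Preliminaries on positive definite matrices}

This section collects the symmetries of the iteration and the one computation
on which the examples rest. Equation \eqref{eqn:scheme} can be rewritten as
\begin{equation}\label{eqn:sym}
\log\big(A_i^{-1/2}(S_t\bA)_iA_i^{-1/2}\big)
=\frac tk\sum_{j=1}^k\log\big(A_i^{-1/2}A_jA_i^{-1/2}\big).
\end{equation}
It is clear from \eqref{eqn:scheme} that $S_t$ commutes with permutations of
the tuple and with simultaneous congruences $A_j\mapsto C^*A_jC$, where $C$ is
invertible. It acts blockwise on block diagonal matrices. Appending an identity
block thus reduces Theorems~\ref{Th:main} and \ref{Th:damped} to the case $m=2$.

Put
$$Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
For $r>0$ and $\sigma\in\R$ let
\begin{align*}
A(\sigma)&=\exp\big(r(\cos2\sigma\,Z+\sin2\sigma\,X)\big)\\
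&=\cosh r\,I+\sinh r\,(\cos2\sigma\,Z+\sin2\sigma\,X).
\end{align*}
This matrix has eigenvalues $e^{\pm r}$, and $(\cos\sigma,\sin\sigma)$ is an
eigenvector for $e^r$. Hence $A(\sigma)$ determines $\sigma$ modulo $\pi$, and
each of the substitutions $\sigma\mapsto c\pm\sigma$ is realized by an
orthogonal congruence.

For $0\le\sigma\le\pi$ define $h(\sigma)\ge0$, $u(\sigma)$ and $v(\sigma)$ by
\begin{equation}\label{eqn:huv}
\sinh h=\sinh r\sin\sigma,\qquad u=h\tanh h,\qquad
v=\frac{h}{\cosh h}\cos\sigma .
\end{equation}
These functions are continuous in $(r,\sigma)$. We suppress $r$ in the notation.

\begin{Le}\label{Le:log}
For $0\le\sigma\le\pi$,
$$\log\big(A(0)^{-1/2}A(\sigma)A(0)^{-1/2}\big)
=-2\coth r\;u(\sigma)\,Z+2v(\sigma)\,X.$$
\end{Le}

\begin{proof}
Both sides vanish at the endpoints, so let $0<\sigma<\pi$. The matrix $M$ inside
the logarithm has diagonal entries $\cos^2\sigma+e^{\mp2r}\sin^2\sigma$ and
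off-diagonal entries $\sinh r\sin2\sigma$. Since
$\cosh2h=1+2\sinh^2r\sin^2\sigma$, this means
$$M=\cosh2h\,I-\sinh2r\sin^2\sigma\,Z+\sinh r\sin2\sigma\,X.$$
As $\det M=1$, the eigenvalues of $M$ are $e^{\pm2h}$. Therefore
$$\log M=\frac{h}{\sinh h\cosh h}\,(M-\cosh2h\,I),$$
and the claim follows from $\sinh h=\sinh r\sin\sigma$.
\end{proof}

\begin{Le}\label{Le:elementary}
The functions in \eqref{eqn:huv} have the following properties.
\begin{enumerate}
\item[(i)] $v(\pi-\sigma)=-v(\sigma)$, and
$v(\sigma)=u(\sigma)\cot\sigma/\sinh r$ for $0<\sigma<\pi$.
\item[(ii)] $u$ is increasing on $[0,\pi/2]$, and $\max(0,h-1)\le u\le h\le r$.
\item[(iii)] If $0<\sigma\le\tau\le\pi/2$, then
$h(\tau)\le h(\sigma)+\log(\sin\tau/\sin\sigma)$.
\item[(iv)] If $0<\sigma<\pi/2$ and $h(\sigma)\ge2$, then $v$ is decreasing on
$[\sigma,\pi-\sigma]$.
\item[(v)] If $\sinh h\ge500$, then $|u-\log(2\sinh h)|<10^{-3}$.
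\end{enumerate}
\end{Le}

\begin{proof}
Part (i) is immediate. Parts (ii) and (v) follow from
$$u=h-\frac{2h}{e^{2h}+1},\qquad \log(2\sinh h)=h+\log(1-e^{-2h}).$$
Part (iii) follows from $\sinh(h+\log q)\ge q\sinh h$ for $q\ge1$. For (iv),
note that $h/\cosh h$ decreases for $h\ge2$. So on $[\sigma,\pi/2]$ the function
$v$ is a product of two nonnegative decreasing functions, and (i) gives the
other half of the interval.
\end{proof}

We shall solve a system of two equations by means of the Poincar\'e--Miranda
theorem, see \cite{Kulpa}.

\begin{Pro}\label{Pro:Miranda}
Let $U,V$ be continuous real functions on $[r_0,r_1]\times[\theta_0,\theta_1]$.
Suppose that
$$U(r_0,\theta)>0>U(r_1,\theta)\quad\text{and}\quad
V(r,\theta_0)>0>V(r,\theta_1)$$
for all $r$ and $\theta$. Then $U$ and $V$ have a common zero.
\end{Pro}

\section{The convergence problem}\label{sec:problem}

Throughout this section $k\ge40$ and $1/2<t\le1$. Write $k=2n+\varepsilon$ with
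$\varepsilon\in\{0,1\}$, and put $\alpha=\pi/n$. For $r>0$ and
$0<\theta\le\alpha/2$, let $\bA(r,\theta)$ consist of the matrices
$$A(j\alpha),\quad A(j\alpha+\theta)\qquad(0\le j<n),$$
together with $I$ if $\varepsilon=1$. These are $k$ distinct real matrices of
determinant one. Define
\begin{align*}
U(r,\theta)&=\frac tk\Big(\sum_{j=0}^{n-1}\big(u(j\alpha)+u(j\alpha+\theta)\big)
+\varepsilon\,\frac r2\tanh r\Big)-u(\alpha+\theta),\\
V(r,\theta)&=\frac tk\sum_{j=0}^{n-1}v(j\alpha+\theta)-v(\alpha+\theta).
\end{align*}

\begin{Le}\label{Le:reduction}
If $U(r,\theta)=V(r,\theta)=0$, then $\bA=\bA(r,\theta)$ satisfies
$S_t\bA\ne\bA$ and $S_t^2\bA=\bA$.
\end{Le}

\begin{proof}
Apply \eqref{eqn:sym} at the matrix $A(0)$ and use Lemma~\ref{Le:log}. The first
polygon contributes nothing to the coefficient of $X$, because
$\sum_jv(j\alpha)=0$ by Lemma~\ref{Le:elementary}(i). The matrix $I$, if
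present, contributes
$$\log A(0)^{-1}=-rZ=-2\coth r\,\Big(\frac r2\tanh r\Big)Z$$
to the sum. The equations $U=V=0$ therefore say that $S_t$ replaces $A(0)$ by
$A(\alpha+\theta)$.

The substitutions $\sigma\mapsto\sigma+\alpha$ and
$\sigma\mapsto\alpha+\theta-\sigma$ permute the data, and the second one
exchanges $A(0)$ and $A(\alpha+\theta)$. By equivariance, $S_t$ exchanges
$A(j\alpha)$ and $A((j+1)\alpha+\theta)$ for every $j$. The logarithms of the
data sum to zero, so $I$ stays fixed if it is present. Thus $S_t\bA$ arises from
$\bA$ by a permutation of order two. Since $S_t$ commutes with permutations,
$S_t^2\bA=\bA$.
\end{proof}

It remains to find a rectangle to which Proposition~\ref{Pro:Miranda} applies.
Put
$$K=k/t\ge40,\qquad Q=2K\log K>295,$$
and define $0<\theta_0<\theta_1$ and $0<r_0<r_1$ by
\begin{equation}\label{eqn:box}
\begin{aligned}
\sin\theta_0&=Q^{-1}\sin\alpha,&\qquad \theta_1&=\alpha/2,\\
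\sinh r_0\,\sin\theta_0&=\sinh2,& r_1&=r_0+k(1-\log\sin\alpha).
\end{aligned}
\end{equation}
In particular $h(\theta_0)\ge2$ whenever $r\ge r_0$. We begin with the sideways
component.

\begin{Le}\label{Le:V}
For all $r\ge r_0$ we have $V(r,\theta_0)>0>V(r,\theta_1)$.
\end{Le}

\begin{proof}
The angles $j\alpha+\alpha/2$ are symmetric about $\pi/2$, so
\begin{equation}\label{eqn:cancel}
\sum_{j=0}^{n-1}v(j\alpha+\alpha/2)=0.
\end{equation}
Hence $V(r,\theta_1)=-v(3\alpha/2)<0$.

By Lemma~\ref{Le:elementary}(iv), $v$ decreases on $[\theta_0,\pi-\theta_0]$.
Together with \eqref{eqn:cancel} this gives
$$\sum_{j=1}^{n-1}v(j\alpha+\theta_0)\ge\sum_{j=1}^{n-1}v(j\alpha+\alpha/2)
=-v(\alpha/2),$$
and also $v(\alpha+\theta_0)\le v(\alpha)$. Parts (i) and (ii) of the same lemma
yield
$$\frac{v(\alpha/2)}{v(\alpha)}\le\frac{\cot(\alpha/2)}{\cot\alpha}
=1+\frac1{\cos\alpha}\le3 .$$
Consequently
\begin{equation}\label{eqn:Vlower}
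K\,V(r,\theta_0)\ge v(\theta_0)-(K+3)\,v(\alpha).
\end{equation}
Now $\cot\theta_0\ge Q\cot\alpha$, and $u(\alpha)\le h(\theta_0)+\log Q$ by (ii)
and (iii). As $h(\theta_0)\ge2$, we obtain
$$\frac{v(\theta_0)}{v(\alpha)}
\ge Q\,\frac{h(\theta_0)\tanh h(\theta_0)}{h(\theta_0)+\log Q}
\ge Q\,\frac{2\tanh2}{2+\log Q}.$$
Here $2\tanh2>1.9$. Moreover $2+\log2<\log40$, so that
$$2+\log Q=2+\log2+\log K+\log\log K\le3\log K.$$
Thus $v(\theta_0)/v(\alpha)>1.25K>K+3$, and the right-hand side of
\eqref{eqn:Vlower} is positive.
\end{proof}

The restrictions on $k$ and $t$ come from the radial component.

\begin{Le}\label{Le:U}
Suppose that $t=1$, or that $1/2<t<1$ and $k$ is sufficiently large in terms of
$t$. Then $U(r_0,\theta)>0>U(r_1,\theta)$ for all
$\theta\in[\theta_0,\theta_1]$.
\end{Le}

\begin{proof}
The bracket in the definition of $U$ is a sum of $k$ terms between $0$ and $r$,
one of which is $u(0)=0$. By Lemma~\ref{Le:elementary}(ii), and (iii) with
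$\tau=\pi/2$,
$$u(\alpha+\theta)\ge h(\alpha)-1\ge r+\log\sin\alpha-1.$$
Hence $U(r,\theta)\le-r/k+1-\log\sin\alpha$, which is negative for $r=r_1$.

From now on let $r=r_0$, and put
$$H=\log(2Q\sinh2)<2+\log Q,\qquad
L=-\log(2\sin\alpha)\ge\log\frac n{2\pi}.$$
For $\alpha/2\le\sigma\le\pi-\alpha/2$, the choice \eqref{eqn:box} gives
$$\sinh h(\sigma)=Q\sinh2\,\frac{\sin\sigma}{\sin\alpha}
\ge\frac{Q\sinh2}2>500.$$
By Lemma~\ref{Le:elementary}(v), on this interval
\begin{equation}\label{eqn:approx}
\Big|u(\sigma)-H-\log\frac{\sin\sigma}{\sin\alpha}\Big|<10^{-3}.
\end{equation}
The classical product formula for the sine shows that
$$\prod_{j=1}^{n-1}2\sin(j\alpha)=n\ge1,\qquad
\prod_{j=1}^{n-1}2\sin(j\alpha+\theta)=\frac{\sin n\theta}{\sin\theta}\ge1,$$
where we used $0<\theta\le n\theta\le\pi/2$. Summing \eqref{eqn:approx} and
using $2n-2\ge k-3$, we get
$$\sum_{j=1}^{n-1}\big(u(j\alpha)+u(j\alpha+\theta)\big)
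\ge(k-3)(H+L-10^{-3}).$$
The remaining terms of the bracket are nonnegative. On the other hand,
$\sin(\alpha+\theta)\le\frac32\sin\alpha$, so \eqref{eqn:approx} gives
$u(\alpha+\theta)\le H+\log\frac32+10^{-3}$. Since $\log\frac32<0.406$, it
follows that
\begin{equation}\label{eqn:Ulower}
U(r_0,\theta)\ge t\Big(1-\frac3k\Big)(H+L)-H-0.41.
\end{equation}

Let $t=1$. Since $n\ge20$,
$$\Big(1-\frac3k\Big)L\ge\frac{37}{40}\log\frac{10}\pi>1.06.$$
The function $k\mapsto(2+\log(2k\log k))/k$ decreases for $k\ge40$, so
$$\frac{3H}k\le\frac3{40}\big(2+\log(80\log40)\big)<0.58.$$
Therefore \eqref{eqn:Ulower} gives $U(r_0,\theta)>1.06-0.58-0.41>0$.

Finally, fix $1/2<t<1$ and let $k\to\infty$. Both $H$ and $L$ equal
$(1+o(1))\log k$. The right-hand side of \eqref{eqn:Ulower} is then
$(2t-1+o(1))\log k$, which is eventually positive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Th:main} and \ref{Th:damped}]
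By Lemmas~\ref{Le:V} and \ref{Le:U} and Proposition~\ref{Pro:Miranda}, the
functions $U$ and $V$ have a common zero $(r,\theta)$ in the rectangle
\eqref{eqn:box}. By Lemma~\ref{Le:reduction}, the tuple $\bA(r,\theta)$ has
period two. For $m>2$, append an identity block to each matrix.
\end{proof}

\begin{Rem}
The matrices $A(\sigma)$ in these examples have condition number
$e^{2r}\ge(2\sinh r_0)^2>10^8$. They lie far from the data covered by the local
theory.
\end{Rem}

\section{Convergence for data of small spread}

To prove Theorem~\ref{Th:small}, we compare $S_t$ with the map that moves each
matrix towards the barycenter of the tuple. Deducing convergence from closeness
to a contractive scheme is the proximity method of Wallner and Dyn \cite{WD}.

We use the following standard facts; see \cite[Chapter~6]{Bhatia} and
\cite{CPR}. With its invariant Riemannian metric, $\PP_m$ is a Hadamard
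manifold with geodesics
$$A\#_sB=A^{1/2}(A^{-1/2}BA^{-1/2})^sA^{1/2}.$$
The Thompson metric $d$ is complete and invariant under congruences. The
$d$-distance between the endpoints of a smooth curve $\gamma$ is at most
$\int\|\gamma^{-1/2}\gamma'\gamma^{-1/2}\|$, and
\begin{equation}\label{eqn:convex}
d(A\#_sB,A'\#_sB')\le(1-s)\,d(A,A')+s\,d(B,B')\qquad(0\le s\le1).
\end{equation}
The Riemannian barycenter $G$ of $\bA$ satisfies
\begin{equation}\label{eqn:Karcher}
\sum_{j=1}^k\log(G^{-1/2}A_jG^{-1/2})=0.
\end{equation}
Jensen's inequality on Hadamard spaces \cite{Sturm} states that
$f(G)\le\frac1k\sum_jf(A_j)$ for every continuous, geodesically convex function
$f$. By \eqref{eqn:convex} it applies to $f=d(\,\cdot\,,A_i)$, whence
\begin{equation}\label{eqn:Jensen}
d(G,A_i)\le D(\bA)\qquad(1\le i\le k).
\end{equation}

\begin{Le}\label{Le:proximity}
If $0<D=D(\bA)<\pi$, then for every $i$,
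$$d\big((S_t\bA)_i,\,A_i\#_tG\big)\le t\,(1-D\cot D)\sinh D.$$
\end{Le}

\begin{proof}
For a smooth curve $F$ of Hermitian matrices, the formula for the derivative of
the exponential reads
\begin{equation}\label{eqn:dexp}
e^{-F/2}(e^F)'e^{-F/2}=\frac{\sinh T}{T}\,F',\qquad T=\tfrac12\ad F.
\end{equation}
As an operator on matrices with the norm $\|\cdot\|$, $T$ has norm at most
$\|F\|$. Applying \eqref{eqn:dexp} to a line segment and estimating the power
series termwise, we obtain for Hermitian $P,P'$
\begin{equation}\label{eqn:Lip}
d(e^P,e^{P'})\le\frac{\sinh D}D\,\|P-P'\|\qquad\text{if }\|P\|,\|P'\|\le D.
\end{equation}

After a congruence we may assume $A_i=I$. Put $Y=\log G$ and
$W=\frac1k\sum_j\log A_j$. Then $(S_t\bA)_i=e^{tW}$ and $A_i\#_tG=e^{tY}$.
Clearly $\|W\|\le D$, and $\|Y\|\le D$ by \eqref{eqn:Jensen}. For $0\le s\le1$
let
$$F_j(s)=\log\big(e^{-sY/2}A_je^{-sY/2}\big),\qquad T_j=\tfrac12\ad F_j.$$
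By \eqref{eqn:convex} and \eqref{eqn:Jensen},
$\|F_j(s)\|=d(e^{sY},A_j)\le D$.

Since $(e^{F_j})'=-\frac12(Ye^{F_j}+e^{F_j}Y)$, the left-hand side of
\eqref{eqn:dexp} for $F=F_j$ equals $-(\cosh T_j)Y$. Hence
$$F_j'=-(T_j\coth T_j)\,Y.$$
The Taylor coefficients of $x\coth x-1$ agree up to sign with those of
$1-x\cot x$. The latter are nonnegative, and both series have radius of
convergence $\pi$. It follows that $\|F_j'+Y\|\le(1-D\cot D)\,D$.

The average of the $F_j(0)$ is $W$, and the average of the $F_j(1)$ vanishes by
\eqref{eqn:Karcher}. Integrating over $s$ therefore gives
$$\|W-Y\|\le(1-D\cot D)\,D.$$
The claim follows from \eqref{eqn:Lip} with $P=tW$ and $P'=tY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:small}]
We may assume $D=D(\bA)>0$. By \eqref{eqn:convex},
$d(A_i\#_tG,A_j\#_tG)\le(1-t)D$. Lemma~\ref{Le:proximity} then gives
$$D(S_t\bA)\le(1-t)D+t\beta(D),\qquad\beta(x)=2(1-x\cot x)\sinh x.$$
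The Taylor series of $\beta$ has nonnegative coefficients and begins with the
cubic term. For $D\le1$ this implies $\beta(D)\le\beta(1)D^3<0.85\,D^3$, which
proves \eqref{eqn:contr}.

By induction, $D(S_t^\nu\bA)\le(1-0.15\,t)^\nu$. Equation \eqref{eqn:sym} shows
that
$$d\big((S_t^\nu\bA)_i,(S_t^{\nu+1}\bA)_i\big)\le D(S_t^\nu\bA).$$
Each of the $k$ sequences is therefore Cauchy for the complete metric $d$. Their
limits coincide because the spread tends to zero.
\end{proof}

\end{document}
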